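\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\widetilde{\mathcal{X}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Brownian occupation measures modulo shifts]{Brownian occupation measures modulo shifts:\\ a short proof of compactness and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
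Mukherjee and Varadhan compactified the space of probability measures on $\R^d$ modulo translations, and proved that the Brownian occupation measure satisfies a full large deviation principle in their space. We give a short proof of this theorem, including the construction of the space. The upper bound follows from one inequality, obtained from It\^o's formula: a regularized Donsker--Varadhan functional of the occupation measure has an exponential moment that is bounded uniformly in time. The topology is handled by viewing a measure from a point sampled from it. No decomposition of sequences into separated pieces and no coarse graining is needed. We also recover the application to the Coulomb interaction.
\end{abstract}

\maketitle

\section{Motivation and introduction}

\subsection{Motivation}
Let $W$ be a standard Brownian motion in $\R^d$, started at the origin, with law $\P$ and occupation measure
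$$
L_t=\frac1t\int_0^t\delta_{W_s}\,\d s .
$$
The theory of Donsker and Varadhan \cite{DV} gives a large deviation lower bound for $L_t$ on weakly open sets, but an upper bound only on compact sets. This becomes an obstacle when $\P$ is reweighted by $e^{tH(L_t)}$ with a translation invariant $H$, such as the Coulomb energy. The growth rate of the total weight can be found by comparison with a confined process \cite{DVP}. To locate $L_t$ under the new measure, however, one must bound the probability of sets that are far from compact.

Mukherjee and Varadhan \cite{MV} removed this obstacle. They embedded the probability measures modulo shifts in a compact metric space $(\X,\D)$, whose points are collections of sub-probability measures, each taken modulo its own shift. Their main theorem is a full large deviation principle for $L_t$ in $\X$.

Their proof has four substantial parts. That $\D$ separates points is shown with moments, Baire's theorem and characteristic functions. Compactness is shown by removing one piece of mass after another, as in concentration-compactness \cite{Lions}. Lower semicontinuity of the rate function is shown by localizing around these pieces. Finally, the upper bound uses Feynman--Kac functionals with a supremum over the positions of the pieces, which is controlled by coarse graining and a bound on the range of the path. The same scheme is used for random walks in \cite{EFS}. Extensions to pair empirical measures and to several Brownian motions are in \cite{EP,Park}, and other metrics for spaces of this kind are in \cite{BC,BS}. We replace all four parts by shorter arguments.

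\subsection{An adapted test function and a random origin: The central ideas}
The classical upper bound tests $L_t$ against $-\Delta u/(2u)$ for a fixed function $u>0$. The best $u$ is the square root of the density that $L_t$ is close to. It is not known in advance, which is why one has to sum over possible positions. We instead build $u$ from the past of the path: at time $s$ it is the square root of a constant plus the smoothed occupation density up to time $s$. Since $-\Delta\sqrt\rho/(2\sqrt\rho)$ is the first variation of the rate function at $\rho$, the exponent then integrates to a regularized rate function evaluated at $L_t$. The outcome is
\begin{equation}\label{key}
\E\exp\bigg\{\frac t8\int_{\R^d}\frac{|\nabla(L_t\star\varphi)|^2}{\delta+L_t\star\varphi}\,\d x\bigg\}\le\exp\bigg\{\frac{\|\varphi\|_2^2}{2\delta}\bigg\}
\end{equation}
for all $t,\delta>0$ and every smooth, compactly supported probability density $\varphi$. The functionals in the exponent are continuous on $\X$, and their supremum is the rate function. This gives both lower semicontinuity and the upper bound.

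The closest precedent for \eqref{key} that we know is discrete. Sabot and Tarr\`es \cite[Section 3.1]{ST} compute the density of the time-changed vertex-reinforced jump process with respect to a Markov jump process. It contains the exponential of the Dirichlet form of the square root of a constant plus the local time. Our calculation is a smoothed Brownian counterpart of that martingale.

The second idea is to encode a point of $\X$ by the law of the measure seen from a point sampled from it. This is the device of Palm measures and of local convergence of graphs \cite{BeS}, and we use it in the spirit of Gromov's reconstruction of a metric measure space from samples \cite{Gromov}. By the Stone--Weierstrass theorem, $\D$-convergence is convergence of these laws, and it follows at once that $\D$ is a metric. Compactness reduces to the fact that a limit of shift invariant point measures is again a shift invariant point measure.

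No result of \cite{MV} is used. Apart from textbook facts, we quote the classical lower bound \eqref{DV} and, for the application only, Lieb's uniqueness theorem. Both are also quoted in \cite{MV}. We keep from \cite{MV} the approximating sequence \eqref{mun}, its use in the lower bound, and the outline of the application.

Section \ref{top} fixes notation and introduces the test functions. Section \ref{comp} constructs the compact space, and Section \ref{ldp} proves the main result, Theorem \ref{main}. Section \ref{app} treats the Coulomb interaction.

\section{Measures and test functions}\label{top}

\subsection{The vague topology and the shifts}
Let $\M_1$ and $\M_{\le1}$ be the probability and the sub-probability measures on $\R^d$, and write $|\alpha|=\alpha(\R^d)$. We give $\M_{\le1}$ the vague topology, that is, we test against $C_0(\R^d)$. This space is compact and metrizable, and it induces the weak topology on $\M_1$. Thus
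$$
\cE=\M_{\le1}\setminus\{0\}
$$
is locally compact with a countable base, and $C_0(\cE)$ consists of the continuous functions on $\M_{\le1}$ that vanish at the zero measure.

The measure $\alpha$ seen from $x\in\R^d$ is $\theta_x\alpha=\alpha\star\delta_{-x}$. The map $(x,\alpha)\mapsto\theta_x\alpha$ is jointly continuous, because functions in $C_0(\R^d)$ are uniformly continuous. The action on $\cE$ is free, because a nonzero finite measure cannot be periodic. We write $\wt\alpha=\{\theta_x\alpha:x\in\R^d\}$ for the orbit of $\alpha$, and $\wt\M_1$ for the set of orbits in $\M_1$.

A \emph{point measure} on $\cE$ is an empty, finite or countable sum of unit Dirac masses, possibly repeated, that is finite on compact sets. We write $N(F)=\int F\,\d N$. The following standard fact holds on any locally compact Hausdorff space with a countable base \cite[Section 3.4]{Resnick}.

\begin{lemma}\label{point}
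Let $N_n$ be point measures on $\cE$ such that every point has a neighborhood $U$ with $\sup_nN_n(U)<\infty$. Then there is a point measure $N$ such that, along a subsequence, $N_n(F)\to N(F)$ for all $F\in C_c(\cE)$.
\end{lemma}

\subsection{The test functions}
For $k\ge2$, let $\F_k$ be the space of continuous $f:(\R^d)^k\to\R$ that are unchanged when all arguments are shifted by the same vector, and that tend to $0$ as $\max_{i,j}|x_i-x_j|\to\infty$. For $f\in\F_k$ put
$$
F_f(\nu)=\int f(0,x_2,\dots,x_k)\,\nu(\d x_2)\cdots\nu(\d x_k),\qquad\nu\in\M_{\le1}.
$$

\begin{lemma}\label{SW}
The functions $F_f$, $f\in\bigcup_k\F_k$, belong to $C_0(\cE)$ and span a dense subspace of it.
\end{lemma}

\begin{proof}
The map $f\mapsto f(0,\cdot)$ is an isometry of $\F_k$ onto $C_0((\R^d)^{k-1})$. If $f(0,\cdot)=h_2\otimes\dots\otimes h_k$ with $h_j\in C_0(\R^d)$, then $F_f(\nu)=\prod_j\int h_j\,\d\nu$, which is in $C_0(\cE)$. Such $f$ span a dense subspace of $\F_k$, and $\|F_f\|_\infty\le\|f\|_\infty$. This gives the first claim. The products $\prod_j\int h_j\,\d\nu$ span an algebra that separates the points of $\cE$ and has no common zero in $\cE$. The Stone--Weierstrass theorem gives the second claim.
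\end{proof}

\section{The compact space $\X$}\label{comp}

\subsection{The space and its metric}
Following \cite{MV}, let $\X$ be the set of empty, finite or countable unordered collections
$$
\xi=\{\wt\alpha_i\},\qquad\alpha_i\in\cE,\qquad\sum_i|\alpha_i|\le1 .
$$
An orbit may be repeated, and sums over $\xi$ count it with its multiplicity. The zero measure is not listed, since it would contribute to none of these sums. We regard $\wt\M_1$ as a subset of $\X$. Fix a sequence $(f_r)$ in $\bigcup_k\F_k$ that contains a dense subset of every $\F_k$, and define
$$
\Lambda(f,\xi)=\sum_{\wt\alpha\in\xi}\int f\,\d\alpha^{\otimes k}\quad(f\in\F_k),\qquad
\D(\xi,\xi')=\sum_{r\ge1}\frac{|\Lambda(f_r,\xi)-\Lambda(f_r,\xi')|}{2^r(1+\|f_r\|_\infty)} .
$$
To each $\xi$ we attach the sub-probability measure $\Pi_\xi$ on $\cE$ given by
\begin{equation}\label{palm}
\Pi_\xi(F)=\sum_{\wt\alpha\in\xi}\int F(\theta_x\alpha)\,\alpha(\d x).
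\end{equation}
It does not depend on the choice of representatives.

\begin{theorem}\label{metric}
The function $\D$ is a metric on $\X$. Moreover, $\D(\xi_n,\xi)\to0$ if and only if $\Pi_{\xi_n}(F)\to\Pi_\xi(F)$ for all $F\in C_0(\cE)$.
\end{theorem}

\begin{proof}
Translation invariance of $f$ gives $\Lambda(f,\xi)=\Pi_\xi(F_f)$. By Lemma \ref{SW} the $F_{f_r}$ span a dense subspace of $C_0(\cE)$, and every $\Pi_\xi$ has mass at most one. This proves the second statement, and shows that $\D(\xi,\xi')=0$ implies $\Pi_\xi=\Pi_{\xi'}$. An orbit $\wt\alpha\subset\cE$ is $\sigma$-compact, hence Borel, and \eqref{palm} gives
$$
\Pi_\xi(\wt\alpha)=|\alpha|\times(\text{multiplicity of }\wt\alpha\text{ in }\xi).
$$
So $\Pi_\xi$ determines $\xi$. Symmetry and the triangle inequality are clear.
\end{proof}

\subsection{Compactness and density}

\begin{theorem}\label{compact}
The space $(\X,\D)$ is compact and $\wt\M_1$ is dense in it, so that $\X$ is the completion of $\wt\M_1$. On $\wt\M_1$, the metric $\D$ induces the quotient of the weak topology.
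\end{theorem}

\begin{proof}
\textbf{Step 1: Compactness.} Let $\chi(x)=\prod_{j=1}^d(1-|x_j|)^+$, so that $\sum_{z\in\Z^d}\chi(x-z)=1$. For $F\in C_c(\cE)$ or $F=1$ put
$$
TF(\nu)=\int\chi(x)F(\theta_x\nu)\,\nu(\d x).
$$
This function is continuous on $\cE$, since the integrand converges uniformly in $x$ when $\nu$ converges. If $F\in C_c(\cE)$, then $TF\in C_c(\cE)$, because it vanishes outside the compact set $\{\theta_x\nu:x\in[-1,1]^d,\ \nu\in\operatorname{supp}F\}$. For every $\alpha\in\cE$,
\begin{equation}\label{unfold}
\sum_{z\in\Z^d}TF(\theta_z\alpha)=\sum_{z\in\Z^d}\int\chi(x-z)F(\theta_x\alpha)\,\alpha(\d x)=\int F(\theta_x\alpha)\,\alpha(\d x).
\end{equation}
For the function $m=T1\ge0$ this reads $\sum_zm(\theta_z\alpha)=|\alpha|$.

Given a sequence $(\xi_n)$ in $\X$, choose representatives of the orbits and set
$$
N_n=\sum_{\wt\alpha\in\xi_n}\ \sum_{z\in\Z^d}\delta_{\theta_z\alpha}.
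$$
These measures on $\cE$ are $\Z^d$-invariant and satisfy $N_n(m)\le1$. Hence the open set $\{m\circ\theta_z>\eta\}$ has $N_n$-measure at most $1/\eta$. These sets, for $z\in\Z^d$ and $\eta>0$, cover $\cE$. By Lemma \ref{point}, a subsequence of $(N_n)$ converges to a point measure $N$. The limit is $\Z^d$-invariant, and $N(m)\le1$ because $m$ is an increasing limit of functions in $C_c(\cE)$.

By invariance, the atoms of $N$ form whole $\Z^d$-orbits, with constant multiplicity along each. Pick one point from each of these orbits, and list it as often as its multiplicity. As the action is free, the resulting list $(\alpha_i)$ satisfies
$$
N=\sum_i\sum_{z\in\Z^d}\delta_{\theta_z\alpha_i}.
$$
Then $\sum_i|\alpha_i|=N(m)\le1$, so $\xi=\{\wt\alpha_i\}$ belongs to $\X$. By \eqref{unfold}, along the subsequence,
$$
\Pi_{\xi_n}(F)=N_n(TF)\longrightarrow N(TF)=\Pi_\xi(F),\qquad F\in C_c(\cE).
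$$
This extends to $F\in C_0(\cE)$ by uniform approximation, and Theorem \ref{metric} gives $\xi_n\to\xi$.

\smallskip
\textbf{Step 2: Density.} Let $\xi=\{\wt\alpha_1,\wt\alpha_2,\dots\}$, where we put $\alpha_i=0$ beyond the end of a finite list. Let $e$ be a unit vector, $\zeta$ a standard Gaussian vector, and $\gamma_n$ the law of $n\zeta$. We claim that $\wt\mu_n\to\xi$, where
\begin{equation}\label{mun}
\mu_n=\sum_{i\le n}\alpha_i\star\delta_{nie}+\Big(1-\sum_{i\le n}|\alpha_i|\Big)\gamma_n\in\M_1 .
\end{equation}
Take $(J,X)$ in $\{0,1,2,\dots\}\times\R^d$, independent of $\zeta$, with $\P(J=i,\,X\in\cdot\,)=\alpha_i$ for $i\ge1$. Put $Y^n=X+nJe$ if $1\le J\le n$, and $Y^n=n\zeta$ otherwise. Then $Y^n$ has law $\mu_n$, and $Y^n/n$ tends to $Je$ if $J\ge1$ and to $\zeta$ if $J=0$.

Let $f\in\F_k$ and take $k$ independent copies of these variables. On the event $A=\{J_1=\dots=J_k\ge1\}$ we have $f(Y_1^n,\dots,Y_k^n)=f(X_1,\dots,X_k)$ for large $n$. Outside $A$, the limits of $Y^n_1/n,\dots,Y^n_k/n$ are almost surely not all equal, so $f(Y_1^n,\dots,Y_k^n)\to0$. By bounded convergence,
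$$
\Lambda(f,\wt\mu_n)\longrightarrow\E[f(X_1,\dots,X_k);A]=\Lambda(f,\xi).
$$

\smallskip
\textbf{Step 3: The induced topology.} The map $\mu\mapsto\wt\mu$ from $\M_1$ to $\X$ is continuous, because each $\int f\,\d\mu^{\otimes k}$ is weakly continuous. Conversely, let $U\subset\M_1$ be open and shift invariant, and let $\mu\in U$. After a shift we may assume $0\in\operatorname{supp}\mu$. Choose $0\le F\in C_c(\cE)$ with $F(\mu)>0$ and $F=0$ on $\M_1\setminus U$. Then $\Pi_{\wt\mu}(F)>0$, so $\Pi_{\wt\nu}(F)>0$ for all $\nu\in\M_1$ with $\D(\wt\nu,\wt\mu)$ small. Such a $\nu$ has a shift in $U$, and therefore lies in $U$.
\end{proof}

\section{Large deviations in $\X$}\label{ldp}

For $\alpha\in\M_{\le1}$, let $I(\alpha)=\frac12\|\nabla\psi\|_2^2$ if $\alpha=\psi^2\,\d x$ with $0\le\psi\in H^1(\R^d)$, and $I(\alpha)=\infty$ otherwise. This functional is translation invariant and homogeneous of degree one. It is also subadditive, by the inequality $|\nabla(\psi_1^2+\psi_2^2)^{1/2}|^2\le|\nabla\psi_1|^2+|\nabla\psi_2|^2$ \cite[Theorem 7.8]{LL}. The classical lower bound \cite{DV} states that
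\begin{equation}\label{DV}
\liminf_{t\to\infty}\frac1t\log\P(L_t\in U)\ge-I(\mu)\qquad\text{for weakly open }U\subset\M_1\text{ and }\mu\in U.
\end{equation}
Let $\Q_t$ be the law of $\wt L_t$ on $\X$, and let
$$
\wt I(\xi)=\sum_{\wt\alpha\in\xi}I(\alpha).
$$

\begin{theorem}[{\cite[Theorem 4.1]{MV}}]\label{main}
On the compact metric space $(\X,\D)$, the laws $\Q_t$ satisfy the large deviation principle with rate function $\wt I$. That is, $\wt I$ is lower semicontinuous, and for every open $G$ and closed $C$,
$$
\liminf_{t\to\infty}\frac1t\log\Q_t(G)\ge-\inf_G\wt I,\qquad
\limsup_{t\to\infty}\frac1t\log\Q_t(C)\le-\inf_C\wt I .
$$
\end{theorem}

We prove the three assertions in turn. Fix a smooth, compactly supported probability density $\varphi$, put $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$, and define
$$
I_\eps(\alpha)=\frac18\int\frac{|\nabla(\alpha\star\varphi_\eps)|^2}{\eps+\alpha\star\varphi_\eps}\,\d x,\qquad
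\wt I_\eps(\xi)=\sum_{\wt\alpha\in\xi}I_\eps(\alpha).
$$

\begin{lemma}[\textbf{Lower semicontinuity}]\label{lsc}
Each $\wt I_\eps$ is continuous on $\X$, and $\wt I=\sup_{\eps>0}\wt I_\eps$. In particular, $\wt I$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Write $\rho_\eps=\alpha\star\varphi_\eps$. In the definition of $I_\eps$, replace one factor $\nabla\rho_\eps(x)$ by $\int\nabla\varphi_\eps(x-y)\,\alpha(\d y)$. Fubini's theorem gives $I_\eps(\alpha)=\int F(\theta_y\alpha)\,\alpha(\d y)$, where
$$
F(\nu)=\frac18\int\nabla\varphi_\eps\cdot\frac{\nu\star\nabla\varphi_\eps}{\eps+\nu\star\varphi_\eps}\,\d x .
$$
By dominated convergence $F\in C_0(\cE)$. So $\wt I_\eps(\xi)=\Pi_\xi(F)$ is continuous, by Theorem \ref{metric}.

If $\alpha=\psi^2\,\d x$ with $\psi\in H^1$, then $\nabla\rho_\eps=2(\psi\nabla\psi)\star\varphi_\eps$. The Cauchy--Schwarz inequality gives $|\nabla\rho_\eps|^2\le4\rho_\eps\,(|\nabla\psi|^2\star\varphi_\eps)$. Hence $I_\eps\le I$ and $\wt I_\eps\le\wt I$.

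By Fatou's lemma for sums, it remains to show that $I(\alpha)\le\ell:=\liminf_{\eps\to0}I_\eps(\alpha)$ when $\ell<\infty$. The function $v_\eps=\sqrt{\eps+\rho_\eps}-\sqrt\eps\ge0$ satisfies
$$
\tfrac12\|\nabla v_\eps\|_2^2=I_\eps(\alpha),\qquad\rho_\eps=v_\eps^2+2\sqrt\eps\,v_\eps,\qquad\|v_\eps\|_2\le1 .
$$
Along a sequence $\eps\to0$ that realizes $\ell$, we may therefore assume that $v_\eps\to\psi\ge0$ weakly in $H^1$ and, by Rellich's theorem, strongly in $L^2_{\rm loc}$. Then $\rho_\eps\to\psi^2$ in $L^1_{\rm loc}$. Thus $\alpha=\psi^2\,\d x$ and $I(\alpha)=\frac12\|\nabla\psi\|_2^2\le\ell$.
\end{proof}

\begin{lemma}[\textbf{Lower bound}]
If $G\subset\X$ is open and $\xi\in G$, then $\liminf_{t\to\infty}\frac1t\log\Q_t(G)\ge-\wt I(\xi)$.
\end{lemma}

\begin{proof}
By Theorem \ref{compact} and its proof, the set $\{\mu\in\M_1:\wt\mu\in G\}$ is weakly open and contains the measure $\mu_n$ of \eqref{mun} for large $n$. Subadditivity gives
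$$
I(\mu_n)\le\wt I(\xi)+I(\gamma_n)=\wt I(\xi)+\frac d{8n^2}.
$$
Apply \eqref{DV} and let $n\to\infty$.
\end{proof}

The upper bound comes out with a prefactor that does not depend on $t$.

\begin{prop}[\textbf{Upper bound}]\label{ub}
If $C\subset\X$ is closed and $0<a<\inf_C\wt I$, then there is $K<\infty$ such that $\Q_t(C)\le Ke^{-at}$ for all $t>0$.
\end{prop}

Its only probabilistic ingredient is the following lemma.

\begin{lemma}\label{ito}
Inequality \eqref{key} holds for all $t,\delta>0$ and every smooth, compactly supported probability density $\varphi$.
\end{lemma}

\begin{proof}
Fix $t$. For $0\le s\le t$ define the adapted functions of $x\in\R^d$
$$
h_s(x)=\varphi(x-W_s),\qquad\rho_s=\delta t+\int_0^sh_r\,\d r,\qquad g_s=\frac12\log\frac{\rho_s}{\delta t}\ge0 .
$$
Both $h_s$ and $g_s$ are smooth and compactly supported in $x$. We have $\nabla g_s=\nabla\rho_s/(2\rho_s)$ and $\partial_sg_s=h_s/(2\rho_s)$. Put
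$$
A_s=\frac18\int\frac{|\nabla\rho_s|^2}{\rho_s}\,\d x,\qquad B_s=\int g_sh_s\,\d x,\qquad b_s=\int h_s\nabla g_s\,\d x .
$$
Then $A_0=B_0=0$ and $B_t\ge0$. Since $\rho_t=t(\delta+L_t\star\varphi)$, the exponent on the left of \eqref{key} is $A_t$.

Ordinary differentiation, with $\partial_s\rho_s=h_s$, gives
\begin{equation}\label{dA}
\d A_s=\frac12\bigg(\int\big(\nabla g_s\cdot\nabla h_s-h_s|\nabla g_s|^2\big)\,\d x\bigg)\d s .
\end{equation}
For fixed $x$, It\^o's formula gives $\d h_s=-\nabla h_s\cdot\d W_s+\frac12\Delta h_s\,\d s$, while $g_s$ is $C^1$ in $s$. We apply the product rule to $g_sh_s$, integrate over $x$, and integrate by parts:
\begin{equation}\label{dB}
\d B_s=b_s\cdot\d W_s+\frac12\bigg(\int\Big(\frac{h_s^2}{\rho_s}-\nabla g_s\cdot\nabla h_s\Big)\,\d x\bigg)\d s .
\end{equation}
The stochastic Fubini theorem applies here: if $W$ is stopped on leaving a ball, all integrands are bounded and vanish for $x$ outside a fixed ball.

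When we add \eqref{dA} and \eqref{dB}, the terms $\nabla g_s\cdot\nabla h_s$ cancel. As $h_s$ is a probability density and $\rho_s\ge\delta t$,
$$
\int h_s|\nabla g_s|^2\,\d x\ge|b_s|^2,\qquad\int\frac{h_s^2}{\rho_s}\,\d x\le\frac{\|\varphi\|_2^2}{\delta t}.
$$
Therefore
$$
A_t\le A_t+B_t\le\int_0^tb_s\cdot\d W_s-\frac12\int_0^t|b_s|^2\,\d s+\frac{\|\varphi\|_2^2}{2\delta}.
$$
Since $|b_s|\le\|\nabla\varphi\|_\infty/(2\delta)$, the exponential of the first two terms on the right has mean one. This proves \eqref{key}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{ub}}]
By Lemma \ref{lsc}, the sets $\{\wt I_\eps>a\}$, $\eps>0$, form an open cover of $C$. As $C$ is compact, finitely many of them suffice. For each of these, Markov's inequality and \eqref{key}, with $\varphi_\eps$ in place of $\varphi$ and $\delta=\eps$, give
$$
\Q_t(\wt I_\eps>a)\le e^{-at}\,\E e^{tI_\eps(L_t)}\le e^{-at}\exp\big\{\|\varphi_\eps\|_2^2/(2\eps)\big\}.
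$$
Summing over the finite cover proves the proposition, and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Application: The Coulomb interaction}\label{app}

Now let $d=3$ and
$$
H(\xi)=\sum_{\wt\alpha\in\xi}\iint\frac{\alpha(\d x)\,\alpha(\d y)}{|x-y|},\qquad
Z_t=\int e^{tH}\,\d\Q_t,\qquad\d\widehat\Q_t=\frac{e^{tH}}{Z_t}\,\d\Q_t .
$$
Thus $\widehat\Q_t$ is the law of $\wt L_t$ when paths are weighted by $\exp\{\frac1t\int_0^t\int_0^t|W_r-W_s|^{-1}\,\d r\,\d s\}$. Put $\Phi=H-\wt I$ where $\wt I<\infty$, and $\Phi=-\infty$ elsewhere. Lieb \cite{Lieb} proved that $\Phi$ has exactly one maximizer $\wt\mu_0$ in $\wt\M_1$. Let $\lambda=\Phi(\wt\mu_0)$.

\begin{theorem}[{\cite[Theorems 5.1 and 5.3]{MV}}]\label{tube}
We have $\frac1t\log Z_t\to\lambda$, and $\widehat\Q_t$ satisfies the large deviation principle on $\X$ with rate function $\lambda-\Phi$. Moreover, $\widehat\Q_t$ converges weakly to $\delta_{\wt\mu_0}$ as a law on $\wt\M_1$ with the quotient of the weak topology.
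\end{theorem}

For $0\le\eps<1/8$, define $H_\eps$ like $H$, but with the kernel $V_\eps(x)=1/\max(|x|,\eps)$. Then $H_0=H$, and for $\eps>0$ the function $H_\eps$ is bounded and continuous on $\X$, since $V_\eps(x_1-x_2)$ is in $\F_2$.

\begin{lemma}\label{trunc}
For $0<\eps<1/8$ and all $t>0$, we have $\int\exp\{t(H-H_\eps)/(8\eps)\}\,\d\Q_t\le2$.
\end{lemma}

\begin{proof}
Let $S=(V_0-V_\eps)/(4\eps)\ge0$. The exponent equals $\frac1t\int_0^t\big(\int_s^tS(W_r-W_s)\,\d r\big)\d s$. By Jensen's inequality in $s$ and stationarity of increments, the integral is at most $\E\exp\int_0^\infty S(W_r)\,\d r$. The Green function of $W$ is $(2\pi|x-y|)^{-1}$, and the average of $|x-y|^{-1}$ over the sphere $|y|=r$ is at most $1/r$. So for every starting point $x$,
$$
\E_x\int_0^\infty S(W_r)\,\d r\le\frac1{4\eps}\int_{|y|<\eps}\frac{\d y}{2\pi|x-y|\,|y|}\le\frac12 .
$$
Khas'minskii's lemma \cite{Kh} states that a bound $\eta<1$ on this mean, uniform in $x$, implies the bound $1/(1-\eta)$ on the exponential moment.
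\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tube}}]
\textbf{Step 1: Monotone approximation.} For $0\le\eps'<\eps$ we have $0\le V_{\eps'}-V_\eps\le(\eps-\eps')|x|^{-2}$. Hardy's inequality $\int\psi(x)^2|x-y|^{-2}\,\d x\le4\|\nabla\psi\|_2^2$ then gives
$$
H_\eps\le H_{\eps'}\le H_\eps+8(\eps-\eps')\wt I .
$$
Hence the upper semicontinuous functions $\Phi_\eps=H_\eps-(1-8\eps)\wt I$ decrease to $\Phi$ as $\eps\downarrow0$. It follows that $\Phi$ is upper semicontinuous. It also follows that $\sup_C\Phi_\eps\downarrow\sup_C\Phi$ for closed $C$: if $a>\sup_C\Phi$, the open sets $\{\Phi_\eps<a\}$ increase as $\eps\downarrow0$ and cover the compact set $C$.

\smallskip
\textbf{Step 2: The two bounds.} We use Theorem \ref{main} through Varadhan's lemma \cite[Section 4.3]{DZ}. For bounded continuous $\Psi$, it bounds the exponential growth rate of $\int_Ae^{t\Psi}\,\d\Q_t$ by $\sup_A(\Psi-\wt I)$, from above if $A$ is closed and from below if $A$ is open. For closed $C$, H\"older's inequality with $1/p=1-8\eps$ and Lemma \ref{trunc} give
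$$
\limsup_{t\to\infty}\frac1t\log\int_Ce^{tH}\,\d\Q_t\le\frac1p\sup_C\big(pH_\eps-\wt I\big)=\sup_C\Phi_\eps .
$$
For open $G$, since $H\ge H_\eps$,
$$
\liminf_{t\to\infty}\frac1t\log\int_Ge^{tH}\,\d\Q_t\ge\sup_G\big(H_\eps-\wt I\big).
$$
As $\eps\downarrow0$, the right sides tend to $\sup_C\Phi$ and $\sup_G\Phi$. Taking $C=G=\X$ gives $\frac1t\log Z_t\to\max\Phi$. So $\widehat\Q_t$ satisfies the large deviation principle with rate function $\max\Phi-\Phi$.

\smallskip
\textbf{Step 3: The maximizer.} If $X$ has law $\mu\in\M_1$ and $\alpha$ is $m$ times the law of $X/\sigma$, then
$$
H(\wt\alpha)=m^2\sigma H(\wt\mu),\qquad I(\alpha)=m\sigma^2I(\mu).
$$
Taking $m=1$ and $\sigma$ small shows that $\lambda>0$. Taking $\sigma=m$ shows that $\Phi(\wt\alpha)\le\lambda|\alpha|^3$ for all $\alpha\in\cE$. Hence
$$
\Phi(\xi)\le\lambda\sum_{\wt\alpha\in\xi}|\alpha|^3\le\lambda .
$$
If $\Phi(\xi)=\lambda$, then $\xi$ is a single orbit of mass one, and so $\xi=\wt\mu_0$ by Lieb's theorem. Thus $\max\Phi=\lambda$, and by upper semicontinuity $\sup_C\Phi<\lambda$ for every closed $C$ that does not contain $\wt\mu_0$. For such $C$, Step 2 gives $\widehat\Q_t(C)\to0$. The last assertion of Theorem \ref{compact} turns this into the stated convergence on $\wt\M_1$.
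\end{proof}

\end{document}
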